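\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rqs}{Remark}
\newtheorem*{comm}{\textit{Comment}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\A}{\mathbb{A}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\Hh}{\widehat H}

\begin{document}

\title{Natural boundaries of height zeta functions:\\ Estermann's phenomenon on smooth Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the maximal domain of meromorphy of the anticanonical height zeta function for the wonderful compactification of every split simple adjoint group over $\Q$ outside an explicit finite list. We do the same for the split del Pezzo surface of degree $7$, and for all blow-ups of the plane in two or more collinear rational points. In each case the domain is a half-plane bounded by an explicit natural boundary, and no hypothesis on the zeros of $\zeta$ is made. As applications, we obtain a secondary term in Manin's conjecture, and we show that the height zeta function of a split del Pezzo surface is meromorphic on the complexified Picard group if and only if the degree is at least $8$.
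\end{abstract}

\tableofcontents

\section{Introduction.}

In 1928 Estermann \cite{E} decided which products $\prod_p h(p^{-s})$, with $h\in\Z[Y]$, extend to the whole plane, and showed that the others stop at a natural boundary. With the counting of rational points in view, Bhowmik, Essouabri and Lichtin \cite{BEL} and Delabarre \cite{D} carried this to several variables and applied it to Euler products attached to toric varieties. See also \cite{CV} for rational functions.

These products are auxiliary objects. The series that counts the rational points of an open subset $U$ of a variety is the height zeta function $\sum_{x\in U(\Q)}H(x)^{-s}$. Because of the archimedean part of the height, it has in general no Euler product. In this article we find the natural boundary of this series itself, for two infinite families of smooth varieties.

\subsection{Notations.}

We write $\sigma=\Re(s)$, and $p$ is always a prime. A function \emph{has the natural boundary $\sigma=\beta$} if it extends meromorphically to $\sigma>\beta$, but to no disc centred on the line $\sigma=\beta$. This property is unchanged if we add a function meromorphic on a larger half-plane, or multiply by a nonzero one.

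Let $G$ be a split simple adjoint group of rank $r$ over $\Q$, with its Chevalley model over $\Z$. Its simple roots $\alpha_1,\dots,\alpha_r$ are numbered as in Bourbaki. We write the sum of the positive roots as $\sum_i\kappa_i\alpha_i$, and put
$$\nu_i:=\kappa_i+1,\qquad \nu:=\max_i\nu_i,\qquad m:=\#\{i:\nu_i=\nu\}.$$
Let $\pi:G\to \mathrm{GL}(V)$ be the irreducible representation of highest weight $\sum_i\nu_i\alpha_i$. The closure $X$ of $\pi(G)$ in $\PP(\operatorname{End}V)$ is the wonderful compactification of $G$. It is a smooth Fano variety, and this embedding is the anticanonical one (see \cite{DP,STT}).

Fix a $G$-stable lattice in $V$, and let $\|\cdot\|_p$ be the corresponding norm on $\operatorname{End}V_{\Q_p}$. Let $\mathcal N$ be any smooth positive function on $\operatorname{End}V_\R\setminus\{0\}$ with $\mathcal N(cA)=|c|\,\mathcal N(A)$; this amounts to an arbitrary smooth metric at infinity. We set
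$$H_\infty(g):=\mathcal N(\pi(g)),\quad H_p(g):=\|\pi(g)\|_p,\quad H:=H_\infty\prod_pH_p,\quad Z(s):=\sum_{\gamma\in G(\Q)}H(\gamma)^{-s}.$$

For $q\geq2$, let $\ell_1,\dots,\ell_q$ be pairwise non-proportional primitive linear forms on $\Z^2$. Let $X_q$ be the blow-up of $\PP^2$ in the $q$ points at infinity of the lines $\ell_i=0$. An anticanonical height on $\Q^2\subset X_q(\Q)$ is the product of the local heights
\begin{equation}\label{Hq}
\begin{aligned}
H_p(x)&:=\max(1,\|x\|_p)^{3-q}\prod_i\max(1,|\ell_i(x)|_p),\\
H_\infty(x)&:=h_0(x)\,(1+|x|^2)^{\frac{3-q}2}\prod_i(1+\ell_i(x)^2)^{\frac12},
\end{aligned}
\end{equation}
where $h_0$ is any smooth positive function on $X_q(\R)$. We put $Z_q(s):=\sum_{x\in\Q^2}H(x)^{-s}$. The surface $X_2$ is the toric del Pezzo surface of degree $7$, and the affine plane is the complement of its three lines.

\subsection{Statement of main results.}

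We begin with what is known. For flag varieties the height zeta function is an Eisenstein series, so it is meromorphic on $\C$ \cite{FMT}. For toric varieties \cite{BT}, for the surfaces $X_q$ \cite{CT} and for wonderful compactifications \cite{STT,GMO}, it has been continued to some half-plane $\sigma>1-\delta$, which is what Manin's conjecture requires. Explicit half-planes are known for several singular del Pezzo surfaces (see \cite{BBD} and the survey \cite{Br}).

The closest earlier result is due to de la Bret\`eche and Swinnerton-Dyer \cite{BSD}, who found the natural boundary $\sigma=3/4$ for the singular toric cubic $x_1x_2x_3=x_4^3$. We know of no smooth Fano variety for which a natural boundary had been determined.

\medskip
\noindent{\bf Main Theorem.} {\it Let $G$ be of type
$$A_r\ (r\geq15),\quad B_r\ (r\geq5),\quad C_r\ (r\geq4),\quad D_r\ (r\geq6),\quad E_7\quad\text{or}\quad E_8 .$$
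Then, for every $\mathcal N$, the function $Z(s)$ has the natural boundary $\sigma=1-2/\nu$.}
\medskip

For the variety of complete collineations, that is for $G=\mathrm{PGL}_n$ with $n\geq16$, the boundary is $\sigma=1-2/(\lfloor n^2/4\rfloor+1)$. For $E_8$ it is $\sigma=269/271$.

The proof also gives the true size of the error in the smoothed form of Manin's conjecture.

\begin{cor}\label{cor}
Let $G$ be as in the Main Theorem, and let $\phi\in C_c^\infty(\R_{>0})$ be nonnegative and nonzero. There are $\delta>0$ and polynomials $P,Q$, of exact degrees $r-1$ and $2m-1$, such that
$$\sum_{\gamma\in G(\Q)}\phi\big(H(\gamma)/B\big)=B\,P(\log B)+B^{1-1/\nu}Q(\log B)+O(B^{1-1/\nu-\delta}).$$
Moreover, $\#\{\gamma:H(\gamma)\leq B\}-BP_0(\log B)$ is not $o(B^{1-1/\nu}\log B)$ for any polynomial $P_0$.
\end{cor}

In particular, for complete collineations the power saving in Manin's conjecture is less than $4/\dim X$. Our second family consists of surfaces.

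\begin{theo}\label{surf}
For all $q\geq2$ and all $h_0$, the function $Z_q(s)$ has the natural boundary $\sigma=1/2$.
\end{theo}

In both proofs we write the height zeta function as an Euler product plus a remainder. These decompositions come from \cite{STT,GMO} and \cite{CT}. We add two ideas.

The first is that the remainder can be continued \emph{past} the boundary of the Euler product. For groups this is a numerical consequence of high rank: Oh's bounds for matrix coefficients \cite{Oh} reach further than the line $\sigma=1-2/\nu$. For surfaces we continue the whole sum over nontrivial characters to $\sigma>1/3$.

The second concerns $X_2$. Its Euler product falls in case (3) of the classification of Bhowmik and Schlage-Puchta \cite{BS}, where their theorem gives only one singular point on the line. Its local zeros are too close to that line to outnumber possible zeros of $\zeta$. We show instead that they survive for a reason of parity.

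Finally we obtain an analogue of Estermann's alternative that covers all split del Pezzo surfaces, including cubic surfaces. Let $P_1,\dots,P_q\in\PP^2(\Q)$ be distinct, where now $q\geq0$. Represent points by primitive vectors of $\Z^3$, and put
$$H_0(x):=|x|,\qquad H_i(x):=\frac{|x\wedge P_i|}{\gcd(x\wedge P_i)},\qquad
\mathcal Z(s_0,\mathbf t):=\sum_{x\in U(\Q)}H_0(x)^{-s_0}\prod_{i=1}^q\Big(\frac{H_0(x)}{H_i(x)}\Big)^{-t_i}.$$
This is the height zeta function on the complexified Picard group of the blow-up of the $P_i$. For $q\leq2$, $U$ is the complement of the $(-1)$-curves. For $q\geq3$ it is any dense open subset of $\PP^2\setminus\{P_1,\dots,P_q\}$.

\begin{theo}\label{dp}
The function $\mathcal Z$ extends meromorphically to $\C^{q+1}$ if and only if $q\leq1$.
\end{theo}

For $\PP^1\times\PP^1$ with Euclidean heights the series is a product of two meromorphic functions. So a split del Pezzo surface has an everywhere meromorphic height zeta function exactly when its degree is $8$ or $9$.

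\begin{rqs}
The Main Theorem omits finitely many types. Rank one is a true exception, since then $X=\PP^3$. We do not settle the other omitted types, nor do we locate the boundary of the anticanonical series for del Pezzo surfaces of degree at most $6$. The general conjecture of Rudnick and du Sautoy on products $\prod_pW(p,p^{-s})$ (see \cite{dSW,BS}) is not used, and we make no claim about it.
\end{rqs}

\section{Euler products: extraction of zeta factors and local zeros.}

\subsection{Meromorphic continuation.}

Let $W\in\Z[T,T^{-1},Y]$ depend on $Y$ and satisfy $W(T,0)\in1+T^{-2}\Z[T^{-1}]$. Let $\beta=\beta(W)$ be the largest ratio $a/b$ among its monomials $T^aY^b$ with $b\geq1$. Fix an integer $N\geq1$ with $N\beta\in\Z$, and put
$$F(w,z):=W(w^{-N},w^{N\beta}z)\in\Z[w,z],\qquad W_p(s):=W(p,p^{-s})=F(p^{-1/N},p^{\beta-s}).$$
For an integer $\Delta\geq1$ divisible by the primes with $W(p,0)=0$, we set $E_\Delta(s):=\prod_{p\nmid\Delta}W_p(s)$.

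Let $W^*:=W-W(T,0)+1$. By induction on $b$ there is a unique formal factorization
$$W^*=\prod_{b\geq1}\ \prod_{a\leq b\beta}(1-T^aY^b)^{-c(a,b)},\qquad c(a,b)\in\Z,$$
in which finitely many $a$ occur for each $b$. The next lemma is Estermann's argument, with the dependence on $\Delta$ recorded.

\begin{lemme}\label{cont}
The function $E_\Delta$ is meromorphic for $\sigma>\beta$, and there
\begin{equation}\label{order}
\ord_sE_\Delta=\sum_{p\nmid\Delta}\ord_sW_p+\sum_{b\sigma-a\leq1}c(a,b)\,\ord_{bs-a}\zeta .
\end{equation}
For each $\epsilon>0$ there are a nonzero meromorphic function $\Pi$ on $\C$ and a constant $C$, both independent of $\Delta$, such that $E_\Delta/\Pi$ is holomorphic and $O(\Delta^C)$ for $\sigma\geq\beta+\epsilon$.
\end{lemme}

\begin{proof}
Take an integer $M>1/\epsilon$, and let $K:=\prod_{b\leq M}\prod_a(1-T^aY^b)^{c(a,b)}$. Write $K=K^+/K^-$, where $K^\pm$ are products of factors $1-T^aY^b$. Every monomial of the polynomial $K^+W^*-K^-$ has $b>M$ and $a\leq b\beta$.

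For $\sigma\geq\beta+\epsilon$ we have $|p^{a-bs}|\leq p^{-b\epsilon}$. So $K^\pm(p,p^{-s})$ are bounded above and away from $0$, uniformly in $p$. With $K_p:=K(p,p^{-s})$ this gives $K_pW_p=1+O(p^{-M\epsilon}+p^{-2})$. Now put $\Pi:=\prod_{b\leq M}\prod_a\zeta(bs-a)^{c(a,b)}$. Then
$$E_\Delta=\Pi\cdot\prod_{p\mid\Delta}K_p\cdot\prod_{p\nmid\Delta}K_pW_p ,$$
and the last product converges normally. All the assertions follow.
\end{proof}

\subsection{Two criteria for a natural boundary.}

Let $z_0$ be a simple root of $F(0,z)$, and let $z(w)$ be the holomorphic root of $F(w,z)$ with $z(0)=z_0$. For $d\geq0$, we say that this root \emph{enters the disc with exponent $d$} if
$$h(w):=-\log|z(w)|\sim c\,w^{Nd}\qquad(w\to0^+)$$
for some $c>0$. The case $d=0$ means $|z_0|<1$.

For such a root put $\sigma_p:=h(p^{-1/N})/\log p$. The function $h$ is real analytic. Differentiating with respect to $\log p$, we see that $\sigma_p$ decreases strictly to $0$ for large $p$. The solutions of $p^{\beta-s}=z(p^{-1/N})$ lie on the line $\sigma=\beta+\sigma_p$ and are $2\pi/\log p$ apart. Hence, given $s^0$ with $\Re(s^0)=\beta$, we can choose for all large $p$ a point $s_p$ with
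\begin{equation}\label{sp}
W_p(s_p)=0,\qquad \Re(s_p)=\beta+\sigma_p,\qquad s_p\longrightarrow s^0 .
\end{equation}
The $s_p$ are pairwise distinct. If infinitely many of them are zeros or poles of $E_\Delta$, then $E_\Delta$ has no meromorphic extension near $s^0$.

Criteria like the following one go back to Estermann; compare \cite{dSG} and \cite[Ch.~5]{dSW}.

\begin{prop}\label{count}
If a root enters the disc with exponent $d<1/2$, then $E_\Delta$ has the natural boundary $\sigma=\beta$.
\end{prop}

\begin{proof}
Let $P$ be large and $\delta:=P^{-d}(\log P)^{-2}$. There are $\gg P/\log P$ points $s_p$ with $p\leq P$. They lie in a fixed disc and satisfy $\sigma\geq\beta+\delta$.

In that region the second sum in \eqref{order} only involves pairs with $b\leq1/\delta$ and $0\leq b\beta-a\leq1$. For each $b$ this leaves at most two values of $a$, and each $\zeta(bs-a)$ has $O(b\log2b)$ zeros and poles there. The second sum therefore vanishes outside a set of
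$$O\big(\delta^{-2}\log(1/\delta)\big)=O(P^{2d}\log^5P)=o(P/\log P)$$
points. So infinitely many $s_p$ are zeros of $E_\Delta$.
\end{proof}

\begin{prop}\label{parity}
For $q\geq2$ let
\begin{equation}\label{Wq}
W:=1+\big((q-1)T-q\big)Y^2-(qT-q+1)Y^3+TY^5 .
\end{equation}
Then $E_\Delta$ has the natural boundary $\sigma=1/2$.
\end{prop}

\begin{proof}
Here $\beta=1/2$, and we take $N=2$. We have $F(0,z)=1+(q-1)z^2$, so for $q\geq3$ Proposition \ref{count} applies with $d=0$. Let $q=2$. Then
$$F(w,z)=1+z^2-2wz^3-2w^2z^2+w^3(z^3+z^5).$$
With $z=ie^{\theta}$, the equation $F=0$ reads $1-e^{2\theta}+2iwe^{3\theta}+2w^2e^{2\theta}=O(w^3)$. This gives $\theta=iw-w^2+O(w^3)$. So $h(w)\sim w^2$, and the root enters the disc with exponent $1$. Take $s_p$ as in \eqref{sp}.

By Rouch\'e's theorem, for small $w>0$ the only roots of $F(w,\cdot)$ in $|z|\leq2$ are $z(w)$ and its conjugate, and both are simple. Hence for large $p$ the zeros of $W_p$ in $\sigma>1/2$ are simple and lie on the line $\sigma=\frac12+\sigma_p$. The zeros of the remaining factors lie on finitely many vertical lines. Since $\sigma_p$ decreases strictly, the first sum in \eqref{order} equals $1$ at $s_p$ for all large $p$.

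In the second sum only pairs with $b/2-a\in\{0,\frac12\}$ occur. As $1+z^2=(1-z^4)/(1-z^2)$, those with $b/2-a=0$ give $\zeta(2s-1)/\zeta(4s-2)$. This function has only finitely many of the $s_p$ among its zeros and poles. For the other pairs, the coefficient of $w$ in $\log F$ gives
$$\sum_{b\ \mathrm{odd}}c\big(\tfrac{b-1}2,b\big)z^b=\frac{-2z^3}{1+z^2},$$
so all these exponents are even. Thus $\ord_{s_p}E_\Delta$ is odd, and in particular nonzero, for all large $p$.
\end{proof}

\section{Natural boundary of $Z(s)$.}

The proof of the Main Theorem has two parts. In Part 1 we separate from $Z(s)$ the contribution of the constant functions and continue what is left. In Part 2 we find the natural boundary of that contribution. We assume $r\geq2$ throughout.

\subsection{The local integrals.}

Put $K_p:=G(\Z_p)$, and normalize Haar measure so that $K_p$ has volume $1$. Let $\mathbf T$ be the split maximal torus and $\mathfrak W$ the Weyl group. For $u\in\mathfrak W$, let $l(u)$ be its length and $D(u):=\{i:u\alpha_i<0\}$.

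Since $G$ is adjoint, the double cosets $K_p\lambda(p^{-1})K_p$ are indexed by the vectors $(\lambda_i)=(\langle\alpha_i,\lambda\rangle)\in\Z_{\geq0}^r$. On such a coset $H_p=p^{\sum\nu_i\lambda_i}$. By Macdonald's formula \cite{M}, its volume is
\begin{equation}\label{vol}
p^{\sum\kappa_i\lambda_i}\sum_{u:\ D(u)\subset\{i:\lambda_i>0\}}p^{-l(u)} .
\end{equation}
Summing over $\lambda$, we get for $\sigma>1$
\begin{equation}\label{Wg}
\int_{G(\Q_p)}H_p^{-s}=\frac{W(p,p^{-s})}{\prod_i(1-p^{\kappa_i-s\nu_i})},\qquad
W(T,Y):=\sum_{u\in\mathfrak W}T^{-l(u)}\prod_{i\in D(u)}T^{\kappa_i}Y^{\nu_i}.
\end{equation}
We write $E(s):=\prod_pW(p,p^{-s})$.

At the real place we use the Cartan decomposition $g=kak'$, with $k,k'$ in a maximal compact subgroup $K_\infty$, and the coordinates $t_i:=\alpha_i(a)^{-1}\in(0,1]$. The matrix $\pi(a)\prod_it_i^{\nu_i}$ is diagonal. Its entries are monomials in the $t_i$, and one of them is $1$. Hence $H_\infty(kak')=h(k,\mathbf t,k')\prod_it_i^{-\nu_i}$, with $h$ smooth and positive on $K_\infty\times[0,1]^r\times K_\infty$. The Haar measure is proportional to
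$$\prod_{\alpha>0}\big(1-\alpha(a)^{-2}\big)\prod_it_i^{-\kappa_i-1}\,d\mathbf t\,dk\,dk'.$$
Therefore
\begin{equation}\label{arch}
\Hh_\infty(s):=\int_{G(\R)}H_\infty^{-s}=\int_{[0,1]^r}\Psi(\mathbf t,s)\prod_it_i^{s\nu_i-\kappa_i-1}\,d\mathbf t ,
\end{equation}
where $\Psi$ is smooth in $\mathbf t$ and entire in $s$. For real $s$, it is positive on $[0,1)^r$. Integration by parts continues $\Hh_\infty$ meromorphically to $\C$, with polynomial growth in vertical strips. Its poles lie among the points where some $s\nu_i-\kappa_i$ is an integer $\leq0$.

\subsection{Proof of Part 1.}

Let $S$ be a set of positive roots that is \emph{strongly orthogonal}: for distinct $\alpha,\alpha'\in S$, neither $\alpha+\alpha'$ nor $\alpha-\alpha'$ is a root. Write
$$\tfrac12\sum_{\alpha\in S}\alpha=\sum_i\eta_i\alpha_i .$$
For a place $v$, let $G_v^+$ be the image in $G(\Q_v)$ of the $\Q_v$-points of the simply connected cover $\widetilde G$. Let $\Xi_v(x)$ be the Harish-Chandra function of $\mathrm{PGL}_2(\Q_v)$ at $\operatorname{diag}(x,1)$. For $a$ in the positive chamber, put $\xi_v(kak'):=\prod_{\alpha\in S}\Xi_v(\alpha(a))$. One has $\Xi_p(p^{-j})\leq(1+j)p^{-j/2}$ for $j\geq0$, and $\Xi_\infty(x)\ll(1+\log x)x^{-1/2}$ for $x\geq1$.

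\medskip
\noindent{\bf Theorem ({\rm Oh \cite[Theorem 1.1]{Oh}}).} {\it Let $\varpi$ be a unitary representation of $G(\Q_v)$ with no nonzero $G_v^+$-invariant vector. For $K_v$-finite vectors $f_1,f_2$ and $g\in G(\Q_v)$,
$$|\langle\varpi(g)f_1,f_2\rangle|\leq\big(\dim\langle K_vf_1\rangle\dim\langle K_vf_2\rangle\big)^{1/2}\,\xi_v(g)\,\|f_1\|\,\|f_2\| .$$}

The use of this bound for Hecke operators is due to Clozel, Oh and Ullmo \cite{COU}, and its use for Manin's conjecture to \cite{STT,GMO}. What we need is the exact half-plane that it gives.

Let $\varpi$ now be the right regular representation on $L^2(G(\Q)\backslash G(\A))$, and let $\mathcal V$ be the volume of the quotient. Put $K_f:=\prod_pK_p$, and let $\mathcal H_0$ be the space of $K_f$-invariant functions orthogonal to the constants.

\begin{lemme}\label{noinv}
For each place $v$, the space $\mathcal H_0$ is orthogonal to all $G_v^+$-invariant vectors.
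\end{lemme}

\begin{proof}
The subgroup $G_v^+$ is normal in $G(\A)$, so the projection onto its invariants commutes with $G(\A)$ and preserves $\mathcal H_0$. It thus suffices to show that a $G_v^+$-invariant $\Phi\in\mathcal H_0$ is zero.

Such a $\Phi$ is left invariant under $G(\Q)$ and under $G_v^+$. By strong approximation it is invariant under the image $G^+$ of $\widetilde G(\A)$, which is a normal subgroup. Now
$$G(\A)=G^+\mathbf T(\A),\qquad \mathbf T(\A)=\mathbf T(\Q)\,\mathbf T(\R)^\circ\,\mathbf T(\widehat\Z),\qquad \mathbf T(\R)^\circ\subset G^+.$$
So $G(\A)=G(\Q)G^+K_f$. Hence $\Phi$ is constant, and therefore zero.
\end{proof}

\begin{prop}\label{spec}
For $\sigma>1$ we have
\begin{equation}\label{dec}
Z(s)=\mathcal V^{-1}\,\Hh_\infty(s)\,E(s)\prod_i\zeta(s\nu_i-\kappa_i)+R(s),
\end{equation}
where $R$ is holomorphic for $\sigma>\beta_0:=\max_i(1-\eta_i/\nu_i)$, with polynomial growth in vertical strips.
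\end{prop}

\begin{proof}
Fix a large integer $M$. A parametrix for a high power of a left invariant elliptic operator (see \cite[\S4]{Ar}) provides left invariant differential operators $D_1,D_2$ and real functions $\phi_1,\phi_2\in C_c^M(G(\R))$ such that
$$f(1)=\sum_j\int(D_jf)\,\phi_j$$
for all smooth $f$. Apply this in both variables to $(g,h)\mapsto H_\infty(g^{-1}xh)^{-s}$. We obtain
\begin{equation}\label{par}
H_\infty(x)^{-s}=\sum_{j,k}\iint f_s^{jk}(g^{-1}xh)\,\phi_j(g)\,\phi_k(h)\,dg\,dh ,
\end{equation}
where each $f_s^{jk}$ is a two-sided derivative of $H_\infty^{-s}$. These derivatives act on $\operatorname{End}V_\R$ through linear vector fields, and $\mathcal N$ is homogeneous. So, for bounded $\sigma$ and some constant $C$,
\begin{equation}\label{der}
|f_s^{jk}(x)|\ll(1+|s|)^CH_\infty(x)^{-\sigma}.
\end{equation}

Put $\Phi_j(g):=\sum_{\gamma\in G(\Q)}(\phi_j\otimes\mathbf 1_{K_f})(\gamma g)$ and $H_f:=\prod_pH_p$. Multiply \eqref{par} at $x=\gamma$ by $H_f(\gamma)^{-s}$ and sum over $\gamma$. As $H_f$ is bi-invariant under $K_f$, unfolding gives
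$$Z(s)=\sum_{j,k}\int_{G(\A)}f_s^{jk}(x_\infty)\,H_f(x_f)^{-s}\,\langle\varpi(x)\Phi_k,\Phi_j\rangle\,dx .$$
Everything converges absolutely for $\sigma>1$, by \eqref{Wg}, \eqref{arch} and \eqref{der}.

Write $\Phi_j=\mathcal V^{-1}\int\phi_j+\Phi_j^0$ with $\Phi_j^0\in\mathcal H_0$. Integrating \eqref{par} over $x$ shows that the constants contribute $\mathcal V^{-1}\int_{G(\A)}H^{-s}$. This is the first term of \eqref{dec}. What remains is
\begin{equation}\label{R}
R(s)=\sum_{j,k}\int_{G(\R)}f_s^{jk}(x)\,\big\langle\varpi(x)\,\mathsf T(s)\Phi_k^0,\Phi_j^0\big\rangle\,dx ,
\end{equation}
where $\mathsf T(s):=\prod_p\mathsf T_p(s)$, and $\mathsf T_p(s):=\int_{G(\Q_p)}H_p(g)^{-s}\varpi(g)\,dg$ acts on $\mathcal H_0$.

Let $\sigma$ lie in a compact subset of $(\beta_0,\infty)$. Then $\kappa_i-\sigma\nu_i-\eta_i\leq-1-\epsilon$ for all $i$ and some $\epsilon>0$. By Lemma \ref{noinv}, Oh's theorem and \eqref{vol},
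$$\|\mathsf T_p(s)-1\|\leq|\mathfrak W|\sum_{\lambda\neq0}p^{-(1+\epsilon)\sum\lambda_i}\prod_{\alpha\in S}\big(1+\langle\alpha,\lambda\rangle\big)\ll p^{-1-\epsilon}.$$
So $\mathsf T(s)$ continues to $\sigma>\beta_0$ as a holomorphic family of operators on $\mathcal H_0$, bounded in vertical strips. These operators commute with $G(\R)$.

For $\Phi\in\mathcal H_0$ put $\|\Phi\|_*:=\sum_\tau\dim\tau\,\|\Phi_\tau\|$, the sum being over the $K_\infty$-isotypic components. We have $\|\mathsf T(s)\Phi\|_*\leq\|\mathsf T(s)\|\,\|\Phi\|_*$. Also $\|\Phi_j^0\|_*<\infty$ when $M$ is large, as one sees by applying powers of the Casimir operator of $K_\infty$. Since $\dim\langle K_\infty\Phi_\tau\rangle\leq(\dim\tau)^2$, Oh's theorem bounds the scalar product in \eqref{R} by $O(\xi_\infty(x))$.

Finally, $H_\infty^{-\sigma}\xi_\infty$ is integrable on $G(\R)$. Indeed, in the coordinates of \eqref{arch} the integrand is $\ll\prod_it_i^{\sigma\nu_i-\kappa_i+\eta_i-1-\epsilon}\leq1$. With \eqref{der}, this proves the proposition.
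\end{proof}

It remains to choose $S$ so that $\beta_0<1-2/\nu$, that is,
\begin{equation}\label{gap}
\eta_i\,\nu>2\nu_i\qquad(1\leq i\leq r).
\end{equation}
We check this type by type.

\begin{itemize}
\item \emph{Type $A_{n-1}$, $n\geq16$.} Here $\kappa_i=i(n-i)$ and $\nu=\lfloor n^2/4\rfloor+1>4n$. Take $S=\{e_i-e_{n+1-i}:i\leq n/2\}$. Then $\eta_i=\frac12\min(i,n-i)$ and $\nu_i\leq2n\eta_i$.

\item \emph{Type $B_r$, $r\geq5$.} Here $\kappa_i=i(2r-i)$ and $\nu=r^2+1>4r$. Take $S=\{e_i\pm e_{r+1-i}:i\leq r/2\}$, and add $e_{(r+1)/2}$ if $r$ is odd. Then $\eta_i=\min(i,r/2)$. Use $\nu_i\leq2ri$ if $i\leq r/2$, and $r/2>2$ otherwise.

\item \emph{Type $C_r$, $r\geq4$.} Here $\kappa_i=i(2r-i+1)$ for $i<r$, $\kappa_r=r(r+1)/2$, and $\nu=r^2+r-1>4r+2$. Take $S=\{2e_1,\dots,2e_r\}$. Then $\eta_i=i$ for $i<r$ and $\eta_r=r/2$, so $\nu_i\leq(2r+1)\eta_i$ for all $i$.

\item \emph{Type $D_r$, $r\geq6$.} Here $\kappa_i=i(2r-i-1)$ for $i\leq r-2$, $\kappa_{r-1}=\kappa_r=r(r-1)/2$, and $\nu=r^2-r-1>4r-2$. Put $k=\lfloor r/2\rfloor\geq3$ and take $S=\{e_i\pm e_{r+1-i}:i\leq k\}$. For $i\leq r-2$ we have $\eta_i=\min(i,k)$; use $\nu_i\leq(2r-1)i$ or $k>2$. For $i\geq r-1$ we have $\eta_i=k/2\geq3/2$ and $2\nu_i=\nu+3$.

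\item \emph{Type $E_7$.} Here $(\nu_i)=(35,50,67,97,76,53,28)$. Let $S$ consist of the highest root and the highest root of the subsystem $D_6$ orthogonal to it. Then $(2\eta_i)=(2,3,4,6,5,4,2)$.

\item \emph{Type $E_8$.} Here $(\nu_i)=(93,137,183,271,221,169,115,59)$. Let $S$ consist of the highest root alone. Then $(2\eta_i)=(2,3,4,6,5,4,3,2)$.
\end{itemize}
In each case \eqref{gap} holds.

\subsection{Proof of Part 2.}

\begin{comm}
The other factors in \eqref{dec} are meromorphic on $\C$, so only $E$ is left to study. Sums over a Weyl group like \eqref{Wg} also occur in zeta functions of algebraic groups, whose boundaries are studied in \cite{dSG} and \cite[Ch.~6]{dSW}.
\end{comm}

Each $u\in\mathfrak W$ is the product, with lengths adding, of some element and the longest element of the subgroup generated by the reflections in $D(u)$. Hence $l(u)\geq|D(u)|$. Equality holds exactly when $u$ is a product of distinct commuting simple reflections.

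Since $\kappa_i-1=\nu_i-2$, it follows that $\beta(W)=1-2/\nu$. Taking $N=\nu$, we find
\begin{equation}\label{F}
F(w,z)\equiv\sum_I\prod_{i\in I}w^{2(\nu-\nu_i)}z^{\nu_i}\pmod{w^\nu},
\end{equation}
where $I$ runs over the sets of pairwise non-adjacent nodes of the Dynkin diagram.

In type $A_{n-1}$ with $n$ odd, the maximum $\nu$ is attained at two adjacent nodes. Then $F(0,z)=1+2z^\nu$, and Proposition \ref{count} applies with $d=0$.

In all other cases $\nu$ is attained at a single node. Let $\nu'$ be the second largest of the $\nu_i$, attained at $c\geq1$ nodes. The values listed above show that these nodes are adjacent to the maximal one, and that
$$\begin{array}{c|cccccc}
&A_r&B_r&C_r&D_r&E_7&E_8\\\hline
\nu-\nu'&1&1&4&4&21&50
\end{array}$$
In every case of the theorem $g:=2(\nu-\nu')<\nu/2$. By \eqref{F},
$$F(w,z)=1+z^\nu+c\,w^gz^{\nu'}+O(w^{g+1}).$$
The root issuing from a solution $z_0$ of $z_0^\nu=-1$ therefore satisfies
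$$\log|z(w)|=\frac c\nu\,\Re(z_0^{\nu'})\,w^g+O(w^{g+1}).$$
The $\nu$ numbers $z_0^{\nu'}$ have sum zero, because $\nu\nmid\nu'$. They are not all purely imaginary, because $\nu\nmid2\nu'$. So $\Re(z_0^{\nu'})<0$ for some $z_0$, and the corresponding root enters the disc with exponent $g/\nu<1/2$.

By Proposition \ref{count}, $E$ has the natural boundary $\sigma=1-2/\nu$. By \eqref{dec} and \eqref{gap}, so has $Z$. This proves the Main Theorem. \hfill$\Box$

\subsection{The secondary term.}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $s_1:=1-1/\nu$ and $x_i:=p^{\kappa_i-s\nu_i}$. Let $\epsilon>0$ be small. For $\sigma\geq s_1-\epsilon/\nu$ we have $|x_i|\leq p^\epsilon$, so
$$W(p,p^{-s})\prod_i(1-x_i/p)=1+O(p^{-2+r\epsilon}).$$
Hence $E(s)=E_1(s)\prod_i\zeta(2-(1-s)\nu_i)$, where $E_1$ is holomorphic and bounded in this half-plane. It is positive at $s_1$ and at $1$.

By \eqref{dec}, if $\delta$ is small, then $Z$ has polynomial growth in $s_1-\delta\leq\sigma\leq2$, and its only poles there are $1$ and $s_1$. The pole at $1$ has order $r$. At $s_1$ there are three contributions:
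\begin{itemize}
\item $E$ has a pole of order $m$;
\item $\Hh_\infty$ has a pole of order exactly $m$, by \eqref{arch} and the positivity of $\Psi$;
\item the factors $\zeta(1-\nu_i/\nu)$ are finite and nonzero, as $\zeta<0$ on $[0,1)$.
\end{itemize}
So $Z$ has a pole of order $2m$ at $s_1$. The Mellin transform of $\phi$ is entire, rapidly decreasing in vertical strips and positive on $\R$. Mellin inversion gives the first assertion.

If the second assertion failed, partial summation would give $Z(s)=o((s-s_1)^{-2})$ as $s\to s_1^+$. This is impossible since $2m\geq2$.
\end{proof}

\section{Study of the blow-ups of the plane.}

\subsection{Collinear points.}

We use the heights \eqref{Hq} and start, as in \cite{CT}, from the Poisson formula. Each $H_p$ is invariant under $\Z_p^2$. Split $\Q^2$ into classes modulo $\Z^2$ and apply Poisson summation to each class. For $\sigma>1$ this gives
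\begin{equation}\label{poisson}
Z_q(s)=\sum_{a\in\Z^2}\Hh_\infty(a,s)\prod_p\Hh_p(a,s),
\end{equation}
where
$$\Hh_\infty(a,s):=\int_{\R^2}H_\infty(x)^{-s}e^{-2\pi i\,a\cdot x}dx,\qquad
\Hh_p(a,s):=\int_{\Q_p^2}H_p(x)^{-s}\psi(a\cdot x)\,dx,$$
and $\psi$ is the standard character of $\Q_p/\Z_p$. The estimates below justify the absolute convergence.

Choose a basis $(P_i,Q_i)$ of $\Z^2$ with $\ell_i(P_i)=0$ and $\ell_i(Q_i)=1$. We call $a\neq0$ \emph{special} if $a\cdot P_i=0$ for some $i$, necessarily unique, and \emph{generic} otherwise.

\begin{lemme}\label{real}
The function $\Hh_\infty(0,s)$ is meromorphic on $\C$ and not identically zero. For $a\neq0$, the function $(2s-1)\Hh_\infty(a,s)$ is holomorphic for $\sigma>0$. It is $O_M(|a|^{-M})$ for every $M$, locally uniformly in $s$.
\end{lemme}

\begin{proof}
Take a smooth partition of unity $\chi_0+\dots+\chi_q$ on $\PP^2(\R)$ such that $\chi_0$ has compact support in $\R^2$, and $|\ell_j(x)|\gg1+|x|$ on the support of $\chi_i$ for all $j\neq i$. The part coming from $\chi_0$ is entire and rapidly decreasing.

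Fix $i\geq1$ and $j\neq i$. Use the coordinates $\xi=\ell_i(x)$, $\eta=\ell_j(x)$, and write $\langle\xi\rangle:=(1+\xi^2)^{1/2}$. Then
$$f:=\chi_iH_\infty^{-s}=|\eta|^{-2s}\langle\xi\rangle^{-s}g_s ,$$
where $g_s$ is smooth on $X_q(\R)$, entire in $s$, and supported in $\langle\xi\rangle\ll|\eta|$.

This support is covered by the chart $(\xi,t)=(\xi,1/\eta)$ for $|\xi|\leq2$ and the chart $(t',t)=(1/\xi,\xi/\eta)$ for $|\xi|\geq1$. In both charts $\eta\partial_\eta=-t\partial_t$ and $|t|\asymp\langle\xi\rangle/|\eta|$. In the second, $\xi\partial_\xi=t\partial_t-t'\partial_{t'}$. Hence, for $k,l\geq0$,
\begin{equation}\label{symb}
\partial_\xi^k\partial_\eta^lg_s\ll\langle\xi\rangle^{-k}|\eta|^{-l},\qquad
\partial_\xi^k(\eta\partial_\eta g_s)\ll\langle\xi\rangle^{1-k}|\eta|^{-1}.
\end{equation}

In these charts $f\,dx$ is $|t|^{2s-2}$, respectively $|t'|^{3s-3}|t|^{2s-2}$, times a smooth density. This gives the continuation for $a=0$, and $\Hh_\infty(0,s)>0$ for $s>1$.

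For $a\neq0$ write $a\cdot x=a_1\xi+a_2\eta$. The numbers $a_1,a_2$ are rational, with bounded denominators. Let $M\geq2$.

Suppose $a_2\neq0$. Integrate by parts $M$ times in $\eta$, and also $M$ times in $\xi$ if $a_1\neq0$. By \eqref{symb} the resulting integral converges for $\sigma>0$, and we gain a factor $O(|a|^{-M})$.

Suppose $a_2=0$. For $\sigma>1$, one integration by parts in $\eta$ gives
$$(2s-1)\iint f\,e^{-2\pi ia_1\xi}\,d\xi\,d\eta=\iint|\eta|^{-2s}\langle\xi\rangle^{-s}(\eta\partial_\eta g_s)\,e^{-2\pi ia_1\xi}\,d\xi\,d\eta .$$
Now integrate by parts $M$ times in $\xi$. By \eqref{symb} the integrand becomes $O(|a|^{-M}|\eta|^{-2\sigma-1}\langle\xi\rangle^{1-\sigma-M})$, which is integrable for $\sigma>0$.
\end{proof}

Put $D:=\prod_{i\neq j}|\ell_j(P_i)|$. For $a\neq0$ put $\Delta(a):=D\prod|a\cdot P_i|$, the product being over the $i$ with $a\cdot P_i\neq0$. Thus $\Delta(a)\ll|a|^q$. Let
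$$V_p(a,s):=\begin{cases}\Hh_p(a,s)&\text{if $a$ is generic},\\ (1-p^{1-2s})\,\Hh_p(a,s)&\text{if $a$ is special}.\end{cases}$$

\begin{lemme}\label{padic}
Write $Y=p^{-s}$.
\begin{enumerate}
\item[(i)] $\Hh_p(0,s)$ is a nonzero rational function of $Y$. For $p\nmid D$ it equals $W(p,Y)/\big((1-p^2Y^3)(1-pY^2)\big)$, with $W$ as in \eqref{Wq}.
\item[(ii)] For $a\neq0$ and $p\nmid\Delta(a)$,
$$V_p(a,s)=\begin{cases}1-qY^2+(q-1)Y^3&(a\text{ generic}),\\
1-qY^2-(p-q+1)Y^3+(q-1)pY^4-(q-2)pY^5&(a\text{ special}).\end{cases}$$
\item[(iii)] For $a\neq0$, the product $\prod_{p\mid\Delta(a)}V_p(a,s)$ is entire. On each compact set it is $O(|a|^C)$ for some $C$.
\end{enumerate}
\end{lemme}

\begin{proof}
We have $\Hh_p(a,s)=1+\sum_{k\geq1}I_k$, where $I_k$ is the integral over the shell $\|x\|_p=p^k$. Let $e:=v_p(D)$ and $k\geq\max(e,1)$. Let $A_i$ be the part of the shell where $|\ell_i(x)|_p<p^{k-e}$, and let $A_0$ be the rest.

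On $A_i$ write $x=\eta P_i+\xi Q_i$. Then $|\eta|_p=p^k$, and $|\ell_j(x)|_p=|\ell_j(P_i)|_p\,p^k\geq p^{k-e}$ for $j\neq i$. So the $A_i$ are disjoint. On $A_i$ we have $H_p=C_i\,p^{2k}\max(1,|\xi|_p)$, with $C_i:=\prod_{j\neq i}|\ell_j(P_i)|_p$. The contribution of $A_i$ to $I_k$ is therefore
\begin{equation}\label{Ai}
C_i^{-s}\,Y^{2k}\,c_{p^k}(a\cdot P_i)\int_{|\xi|_p<p^{k-e}}\max(1,|\xi|_p)^{-s}\,\psi\big((a\cdot Q_i)\xi\big)\,d\xi .
\end{equation}
Here $c_{p^k}(n)=\int_{|\eta|_p=p^k}\psi(n\eta)\,d\eta$ is Ramanujan's sum. It equals $\varphi(p^k)$ if $n=0$. It vanishes if $k>v_p(n)+1$, and $c_p(n)=-1$ if $p\nmid n$.

On $A_0$ we have $H_p=\|x\|_p^{3-q}\prod_i|\ell_i(x)|_p$, which is $p^{3k}$ if $p\nmid D$. Both $A_0$ and this function are invariant under translation by the ball $\|x\|_p<p^{k-e}$. So $A_0$ contributes nothing when $k>e+1+v_p(a)$.

\emph{(i)} For $a=0$ all contributions are sums of geometric progressions, and $\Hh_p(0,s)>0$ for $s>1$. For $p\nmid D$ we get
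$$\Hh_p(0,s)=1+\sum_{k\geq1}\varphi(p^k)\Big((p+1-q)p^{k-1}Y^{3k}+qY^{2k}\sum_{0\leq j<k}\varphi(p^j)Y^j\Big),$$
which sums to the stated expression.

\emph{(ii)} Here $e=v_p(a)=0$, and $\psi(a\cdot x)$ has integral $-1$ over the shell $k=1$. If $a$ is generic, only that shell contributes. Each $A_i$ gives $-Y^2$, and $A_0$ gives $(q-1)Y^3$. If $a$ is special, the same computation with \eqref{Ai} gives
$$\Hh_p(a,s)=1-(q-1)Y^2+(q-2)Y^3+(1-Y)\sum_{k\geq1}\varphi(p^k)Y^{2k},$$
and we multiply by $1-pY^2$.

\emph{(iii)} Put $v:=v_p(\Delta(a))\geq1$. Since $q\geq2$, we have $v\geq e+v_p(a)$. For $k\geq v+2$, only a set $A_i$ with $a\cdot P_i=0$ can contribute to $I_k$, and then the integral in \eqref{Ai} does not depend on $k$. So for these $k$ we have $I_k=0$ if $a$ is generic, and $I_{k+1}=p^{1-2s}I_k$ if $a$ is special.

Thus $V_p(a,s)$ is a combination of $1,I_1,\dots,I_{v+2}$ with coefficients $0$, $1$ or $1-p^{1-2s}$. As $p^{-qk}\leq H_p\leq p^{3k}$ on the $k$-th shell, we have $|I_k|\leq p^{C'k}$ for $s$ in a compact set. Hence $|V_p(a,s)|\leq p^{C''v}$, and the product is at most $\Delta(a)^{C''}$.
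\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
The two polynomials in Lemma \ref{padic}(ii) have $\beta=0$ and $\beta=1/3$. Fix $\epsilon>0$ and apply Lemma \ref{cont} to them with $\Delta=\Delta(a)$. Together with Lemma \ref{padic}(iii), this gives for $\sigma>\frac13+\epsilon$
$$\prod_p\Hh_p(a,s)=\Pi_a(s)\,G_a(s).$$
Here $\Pi_a$ is one of two fixed meromorphic functions, according as $a$ is generic or special. The function $G_a$ is holomorphic, and locally bounded by a power of $|a|$.

By Lemma \ref{real}, the generic terms of \eqref{poisson} and the special terms each sum to a meromorphic function in this half-plane. So the sum over $a\neq0$ is meromorphic for $\sigma>1/3$.

By Lemmas \ref{real} and \ref{padic}(i), the term $a=0$ is the product of a nonzero meromorphic function on $\C$ and $\prod_{p\nmid D}W(p,p^{-s})$, with $W$ as in \eqref{Wq}. Proposition \ref{parity} completes the proof.
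\end{proof}

\subsection{On the continuation to the whole Picard group.}

\begin{proof}[Proof of Theorem \ref{dp}]
\emph{The case $q\leq1$.} For $q=0$, the series $\mathcal Z$ is an Epstein zeta function divided by $2\zeta(s_0)$.

Let $q=1$, and project $\Z^3$ orthogonally along $P_1$. Up to sign, a vector $x\notin\Z P_1$ is given by a primitive vector $y$ of the projected lattice (up to sign), an integer $g\geq1$ and an integer $u$. In these terms
$$|x|^2=|P_1|^2(u+g\theta_y)^2+g^2|y|^2$$
for some $\theta_y\in\R$, and $H_1=|P_1||y|$. With $s:=s_0+t_1$ we get
$$\zeta(s)\,\mathcal Z=\sum_y(|P_1||y|)^{t_1}\sum_{g\geq1}\sum_{u\in\Z}|x|^{-s}.$$
Apply Poisson summation in $u$. The constant term is $(g|y|)^{1-s}$ times a meromorphic function of $s$, and its sum over $g$ and $y$ is a product of Riemann and Epstein zeta functions. The other terms are $K$-Bessel functions. Their sum is entire in $s$ and decays exponentially in $g|y|$, locally uniformly. So $\mathcal Z$ is meromorphic on $\C^2$.

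\smallskip
\emph{The case $q=2$.} After a change of basis of $\Z^3$, both points lie on the line at infinity, and $H_0H_1H_2$ is one of the heights \eqref{Hq}. So $\mathcal Z(3s,-s,-s)=Z_2(s)$ for large $\sigma$. This line meets the interior of the domain of absolute convergence. A continuation of $\mathcal Z$ to $\C^3$ would therefore continue $Z_2$ to $\C$, contrary to Theorem \ref{surf}.

\smallskip
\emph{The case $q\geq3$.} Take all the $t_i$ equal to a real $t>0$. The weight $\prod_i(H_0/H_i)^{-t}$ is bounded, and it equals $\prod_v\omega_v(x)^t$, where
$$\omega_v(x):=\prod_i\frac{\|x\wedge P_i\|_v}{\|x\|_v}$$
is continuous on $\PP^2(\Q_v)$. Let $J_v(t)$ be the integral of $\omega_v^t$ for the invariant probability measure.

Rational points ordered by $H_0$ are equidistributed in any finite product of the $\PP^2(\Q_v)$ (see \cite{P}). Moreover, only $O(B^3/M)$ points $x\notin\{P_1,\dots,P_q\}$ with $H_0(x)\leq B$ have $\omega_p(x)\neq1$ for some $p>M$. Indeed, in a basis containing $P_i$ the other two coordinates of $x$ are then divisible by $p$ and not both zero, which leaves $O(B^3/p^2)$ points for each $p$. The complement of $U$ contains $O(B^2)$ points of height at most $B$. Letting $M\to\infty$ and summing by parts, we obtain
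\begin{equation}\label{res}
\lim_{s_0\to3^+}(s_0-3)\,\mathcal Z(s_0,t,\dots,t)=c\prod_vJ_v(t),\qquad c>0 .
\end{equation}

Suppose that $\mathcal Z$ is meromorphic on $\C^{q+1}$. Its restriction to the plane $t_1=\dots=t_q$ is then meromorphic on $\C^2$. By \eqref{res} it has a simple pole along $s_0=3$, and the residue continues $\prod_vJ_v(t)$ meromorphically to $\C$.

Each $J_v$ is itself nonzero and meromorphic on $\C$. For $v=\infty$ one sees this in polar coordinates around the $P_i$, and $J_p$ is rational in $p^{-t}$. If the $P_i$ are distinct modulo $p$, then the points congruent to $P_i$ modulo $p^k$ have measure $p^{2-2k}/(p^2+p+1)$, so
$$J_p(t)=1-\frac q{p^2+p+1}\cdot\frac{1-p^{-t}}{1-p^{-2-t}} .$$
With $s=t+2$ this reads $(1-p^{-3})(1-p^{-s})J_p=W(p,p^{-s})$, where
$$W:=1-qT^{-2}+(q-1)T^{-3}+(q-1-qT^{-1}+T^{-3})\,Y .$$
So the product $E_\Delta$ attached to this $W$ would be meromorphic on $\C$, for a suitable $\Delta$. But $\beta(W)=0$, and $F(0,z)=1+(q-1)z$ has a simple root in $|z|<1$. This contradicts Proposition \ref{count}.
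\end{proof}

\end{document}
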